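\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Cn}{{\mathbb C}^n}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\vph}{\varphi}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\begin{center}
{\Large\bf Tangent cones at isolated singularities\\[2mm] of the complex Monge--Amp\`ere equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We show that a plurisubharmonic solution of the complex Monge--Amp\`ere equation need not have a unique tangent cone at an isolated singularity, and we determine all possible sets of tangents. In each dimension $n\ge2$, every compact connected set of conical positive closed $(1,1)$-currents of equal mass is the set of tangent cones of a Ricci-flat K\"ahler form on $\Cn\setminus\{0\}$. It is also that of a continuous fundamental solution. The residual mass can be any number greater than the $n$-th power of the Lelong number, and this range is sharp.

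\medskip
{\sl Key words}: plurisubharmonic singularity, tangent cone, Monge--Amp\`ere equation, residual mass, Ricci-flat metric
\end{abstract}

\section{Introduction}

Let $u\not\equiv-\infty$ be a plurisubharmonic ({\it psh}) function near $0\in\Cn$. Its behavior at small scales is recorded by the functions
$$u_r(z)=u(rz)-m(u,r),\qquad m(u,r)=\max_{|z|\le r}u(z).$$
The limits of $u_r$ in $L^1_{loc}(\Cn)$ along sequences $r\to0$ are the {\it tangents} of $u$. They form the {\it limit set} $\cL(u)$, and the currents $dd^ch$, $h\in\cL(u)$, are the tangent cones of $dd^cu$ at $0$. If $\nu=\nu(u)$ is the Lelong number of $u$ at $0$, then $\cL(u)$ is a nonempty compact connected subset of
$$\cH_\nu=\{h\ \text{psh on }\Cn:\ h(tz)=h(z)+\nu\log|t|\ \ (t\in\C^*),\ \ m(h,1)=0\}.$$

For $n=1$ the only tangent is $\nu\log|z|$. Harvey \cite{H} conjectured that positive closed currents have unique tangent cones in all dimensions. Kiselman \cite{K} disproved this by showing that every nonempty compact connected subset of $\cH_\nu$ is a limit set. Sufficient conditions for uniqueness were found in \cite{BDM}.

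Kiselman's functions are not required to solve any equation, and solutions of elliptic equations tend to be much more rigid at an isolated singularity. For the real Monge--Amp\`ere equation $\det D^2u=1$, every convex solution on ${\mathbb R}^n\setminus\{0\}$ is radial up to affine equivalence, by theorems of J\"orgens \cite{J} and Jin--Xiong \cite{JX}. Harvey and Lawson \cite{HL} proved uniqueness of tangents for large classes of fully nonlinear equations, which do not include the complex Monge--Amp\`ere equation. These results leave open the following question.

\medskip\noindent
{\bf Tangent Cone Problem.} {\sl Let a psh germ $u$ be locally bounded off $0$ and satisfy there $(dd^cu)^n=0$ or $\det(u_{j\bar k})=1$. Is its tangent at $0$ unique? If not, which limit sets occur?}
\medskip

We answer both questions. Write $\tau(u)=(dd^cu)^n(\{0\})$ for the {\it residual mass}; one always has $\tau(u)\ge\nu(u)^n$. From now on, $n\ge2$.

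\medskip\noindent
{\bf Theorem A.} {\sl Let $\nu\ge0$ and $\tau>\nu^n$, and let $M\subset\cH_\nu$ be nonempty, compact and connected. Then there is a psh function $u$ on $\Cn$ such that
\begin{enumerate}
\item[(i)] $u$ is real analytic and satisfies $\det(u_{j\bar k})=1$ on $\Cn\setminus\{0\}$, and $u-|z|^2\to0$ at infinity;
\item[(ii)] $\nu(u)=\nu$ and $\tau(u)=\tau$;
\item[(iii)] $\cL(u)=M$.
\end{enumerate}}

Thus Harvey's conjecture fails, to the greatest possible extent, for Ricci-flat K\"ahler forms with a single singular point. The cones in question are those of the current $dd^cu$; we make no claim about metric tangent cones.

Solutions that are smooth outside a pole were constructed by Calabi \cite{Ca} in the radial case, and on compact manifolds by Coman--Guedj \cite{CG} and Phong--Sturm \cite{PS}. Their poles are {\it analytic singularities} $c\log|F|+O(1)$, with $F$ holomorphic, and these have unique tangents. We obtain our singularities as limits of analytic ones that all have the same residual mass. This gives first the result for the homogeneous equation.

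\medskip\noindent
{\bf Theorem B.} {\sl For $\nu$, $\tau$ and $M$ as in Theorem A, there is a psh function $\vph$ on $\Cn$, finite and continuous off $0$ and tending to $-\infty$ at $0$, such that
\begin{enumerate}
\item[(i)] $(dd^c\vph)^n=\tau\delta_0$;
\item[(ii)] $\cL(u)=M$ for every psh germ $u=\vph+O(1)$.
\end{enumerate}}

In particular, (ii) applies to the Green function with singularity $\vph$ of any bounded hyperconvex neighborhood of $0$ \cite{Za}, \cite{R1}, so zero boundary values do not restore uniqueness.

For $\nu=0$ one gets a function with zero Lelong number and positive residual mass. Such a function was recently found by Li and Xia \cite{LX}. We claim no novelty for that case of Theorem B, nor for the idea of lowering the normalized order of a finite map while keeping its normalized multiplicity. Theorem A shows that such an example can be a Ricci-flat potential.

Our last result concerns the limits of the phenomenon. Following Rashkovskii \cite{R2}, call $\vph$ {\it asymptotically analytic} if for each $\epsilon>0$ there is a function $\psi$ with analytic singularity such that $(1+\epsilon)\psi+O(1)\le\vph\le(1-\epsilon)\psi+O(1)$ near $0$. For isolated singularities of this class, the residual masses of Demailly's approximants converge to $\tau(\vph)$ \cite{R2}, so the pathologies of \cite{Li} and \cite{LX} are absent. Tangents can nevertheless fail to be unique.

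\medskip\noindent
{\bf Theorem C.} {\sl
\begin{enumerate}
\item[(i)] Let $u$ be a psh germ, locally bounded off $0$, such that $(dd^cu)^n$ has bounded density off $0$. If $\tau(u)=\nu(u)^n$, then $u$ has a unique tangent.
\item[(ii)] For every $\epsilon>0$ there is an asymptotically analytic function $u$ that satisfies (i) of Theorem A, has more than one tangent, and obeys
$$(1+\epsilon)\log|z|+O(1)\le u\le(1-\epsilon)\log|z|+O(1)\quad\text{near }0.$$
There is also such an example among continuous solutions of $(dd^cu)^n=0$ on $\Cn\setminus\{0\}$.
\end{enumerate}}

Section 2 collects the known results that we use. In Section 3 we solve $\det(u_{j\bar k})=1$ with a prescribed singularity, and show that the solution is smooth when the singularity is a sufficiently fast limit of analytic ones. Theorems A and B are proved in Section 4, and Theorem C in Section 5.

\section{Preliminaries}

We normalize $dd^c$ by $(dd^c\log|z|)^n=\delta_0$. Standard facts of pluripotential theory can be found in \cite{GZ}.

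\subsection{Weights and residual masses}

If psh germs $u$ and $v$ are locally bounded off $0$ and $u\le v+O(1)$, then $\tau(u)\ge\tau(v)$ by Demailly's comparison theorem \cite{D2}. In particular, bounded perturbations preserve $\tau$. The function $m(u,r)$ is convex in $\log r$, with limiting slope $\nu(u)$ as $r\to0$.

Let $\cW$ be the class of psh functions $\vph$ on $\Cn$ that tend to $-\infty$ at $0$, are finite and continuous off $0$, and satisfy $(dd^c\vph)^n=0$ off $0$. We call its elements {\it weights}. It contains the {\it algebraic weights}
$$\vph=c\,\max_{1\le i\le n}\log|F_i|,$$
where $c>0$ and $F:\Cn\to\Cn$ is a polynomial map with $F^{-1}(0)=\{0\}$. For such a weight, $\tau(\vph)$ is $c^n$ times the multiplicity of $F$ at $0$.

\subsection{Tangents}

We metrize $L^1_{loc}(\Cn)$ by
$$\dist(f,g)=\sum_{l\ge1}2^{-l}\min\Big\{1,\int_{|z|<l}|f-g|\Big\}.$$
The sets $\cH_\nu$ are compact, and $\cH_0=\{0\}$. If psh functions $v_i$ are locally uniformly bounded above and converge almost everywhere to a psh function $v\not\equiv-\infty$, then they converge in $L^1_{loc}$. Convergence in $L^1_{loc}$ implies $m(v_i,1)\to m(v,1)$, by Hartogs' lemma.

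Every positive closed $(1,1)$-current of mass one on $\PP^{n-1}$ is a weak limit of normalized effective divisors \cite{D1}. Equivalently, the functions $(\deg P)^{-1}\log|P|$ are dense in $\cH_1$, where $P$ runs over nonconstant homogeneous polynomials with $\max_{|z|\le1}|P|=1$.

\subsection{Solutions and their regularity}

Put $\beta=(dd^c|z|^2)^n$. A locally bounded psh function $v$ is a {\it subsolution} if $(dd^cv)^n\ge\beta$, and a {\it solution} if equality holds. For smooth $v$, the latter means $\det(v_{j\bar k})=1$.

Maxima of subsolutions, and regularized suprema of families of subsolutions that are locally bounded above, are subsolutions. So are convex combinations, by the inequality for mixed Monge--Amp\`ere measures \cite{Di}. We also use the Bedford--Taylor comparison principle and the solvability of the Dirichlet problem in balls \cite{BT}, together with two regularity theorems.

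\begin{theorem}[Savin {\cite[Thm.~1.1]{S}}]\label{th:savin}
Let $V$ be a smooth solution on an open set $G$, and let $K\subset G$ be compact. There is $\delta>0$ such that every continuous solution $U$ on $G$ with $|U-V|<\delta$ is real analytic near $K$.
\end{theorem}

Let us explain why Savin's theorem applies. Continuous solutions are viscosity solutions \cite{EGZ}. Hence $w=U-V$ solves $\det_+(V_{j\bar k}+w_{j\bar k})=1$, where $\det_+$ is the product of the positive parts of the eigenvalues. This equation is degenerate elliptic, has the solution $w=0$, and is smooth and uniformly elliptic for small Hessians. Savin's theorem gives $w\in C^{2,\alpha}$, and classical elliptic regularity gives analyticity.

\begin{theorem}[\cite{P}, {\cite[Appendix B]{BBEGZ}}]\label{th:compact}
Let $Y$ be a compact K\"ahler $n$-fold and $\theta$ a smooth closed semipositive $(1,1)$-form with $\int_Y\theta^n>0$. Let $w$ be a bounded $\theta$-psh function such that $(\theta+dd^cw)^n=e^\chi dV_Y$, with $\chi$ quasi-psh. Then $\Delta w$ is locally bounded on the ample locus of the class of $\theta$.
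\end{theorem}

Finally, a continuous solution with locally bounded Laplacian is $C^{2,\alpha}$ \cite{W}, hence real analytic.

\section{Ricci-flat potentials with prescribed singularities}

\subsection{Existence and stability}

The solution attached to a weight is almost insensitive to changes of the weight very close to $0$, however drastic they are.

\begin{proposition}\label{pr:U}
To each $\vph\in\cW$ one can assign a psh function $U_\vph$ on $\Cn$ such that
\begin{enumerate}
\item[(i)] $U_\vph$ is a continuous solution off $0$, $U_\vph=\vph+O(1)$ near $0$, and $U_\vph-|z|^2\to0$ at infinity;
\item[(ii)] for every $\delta>0$ there is $\rho>0$ such that $|U_{\vph'}-U_\vph|<\delta$ on $\{|z|\ge\delta\}$ whenever $\vph'\in\cW$ and $|\vph'-\vph|\le1$ on $\{\rho\le|z|\le1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $|\vph|\le C_0$ on the shell $S=\{1/2\le|z|\le1\}$. The constant $C$ below depends only on $n$ and $C_0$.

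{\it Barriers.} For $A>0$, Calabi's potential
$$V_A(z)=|z|^2-\int_{\log|z|}^\infty\big[(A^n+2^ne^{2nt})^{1/n}-2e^{2t}\big]\,dt$$
is a radial solution off $0$; the integral converges because $n\ge2$. Its derivative with respect to $\log|z|$ is at least $A$. Take $A\log2>4C_0+2$. Then there is a constant $c$ such that, for $p=1,2$, the function $p\vph+|z|^2+c$ is greater than $V_A$ on $\{|z|=1/2\}$ and less than $V_A$ on $\{|z|=1\}$.

Define $W_p$ as this function on $\{|z|\le1/2\}$, as $V_A$ on $\{|z|\ge1\}$, and as the maximum of the two on $S$. Then $W_p$ is a continuous subsolution off $0$, $|W_p-p\vph|\le C$ on the punctured unit ball, and $W_p-|z|^2\to0$ at infinity. By the comparison principle, $W_p\le|z|^2$.

{\it Existence.} Let $\mathcal S$ be the family of psh functions $v\le|z|^2$ on $\Cn$ that are subsolutions off $0$ and satisfy $v\le\vph+O(1)$ near $0$. It contains $W_1$. For $v\in\mathcal S$ and $0<\epsilon<1$, the inequality $v\le(1-\epsilon)\vph+C_0+1$ holds near $0$ and on the unit sphere. Since $(dd^c\vph)^n=0$ off $0$, it holds on the whole unit ball. Hence $v\le\vph+C_0+1$ there.

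It follows that $U_\vph=(\sup\mathcal S)^*$ belongs to $\mathcal S$, and
\begin{equation}\label{eq:bounds}
W_1\le U_\vph\le|z|^2,\qquad |U_\vph-\vph|\le C\quad\text{on }\{0<|z|\le1\}.
\end{equation}
Replacing $U_\vph$ in a ball $B\Subset\Cn\setminus\{0\}$ by the solution of the Dirichlet problem does not decrease it and, by comparison with $|z|^2$, keeps it in $\mathcal S$. So $U_\vph$ is a solution off $0$.

{\it An estimate.} Let $v_1,v_2\le|z|^2$ be solutions near $\{|z|\ge r\}$ such that $v_i-|z|^2\to0$ at infinity and $|v_i-\vph|\le C_1$ near the sphere $\{|z|=r\}$. Put
$$s=(2C_1+C)/|m(\vph,r)|,$$
with $r<1/2$ so small that $m(\vph,r)<0$ and $s<1$. On that sphere, also in the sense of boundary limits,
$$(1-s)v_1+sW_2\le\vph+s\vph+C_1+C\le\vph-C_1\le v_2.$$
The left hand side is a subsolution, and its difference from $v_2$ tends to $0$ at infinity. By the comparison principle, it is at most $v_2$ on $\{|z|>r\}$. Exchanging $v_1$ and $v_2$, we obtain
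\begin{equation}\label{eq:stab}
|v_1-v_2|\le s\,(|z|^2-W_2)\quad\text{on }\{|z|>r\}.
\end{equation}
For fixed $C_1$ we have $s\to0$ as $r\to0$, and $|z|^2-W_2$ is bounded outside every neighborhood of $0$.

{\it Continuity and stability.} Apply (\ref{eq:stab}) to $v_1=U_\vph$ and
$$v_2(z)=U_\vph(z+\xi)-2\operatorname{Re}\langle z,\xi\rangle-|\xi|^2.$$
For each small $r$, the hypotheses hold with $C_1=C+1$ once $|\xi|$ is small enough. This proves that $U_\vph$ is continuous off $0$. To get (ii), take $v_2=U_{\vph'}$ and $\rho=r/2$. By (\ref{eq:bounds}) for $\vph'$, the hypotheses hold with $C_1$ depending only on $n$ and $C_0$.
\end{proof}

\subsection{Algebraic weights}

\begin{proposition}\label{pr:alg}
If $\vph$ is an algebraic weight, then $U_\vph$ is real analytic off $0$.
\end{proposition}

\begin{proof}
On unit balls far from the origin, $U=U_\vph$ is uniformly close to $|z|^2$. Translations change $|z|^2$ only by pluriharmonic functions. Hence Theorem \ref{th:savin} shows that $U$ is smooth, and therefore strictly psh, near $\{|z|\ge R\}$ for some $R$. We transfer the rest of the problem to $\PP^n$.

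Write $\vph=c\log|F|+O(1)$ and put $\Psi=c\log|F|+|z|^2$. For large $A$, the function
$$\Lambda=A\log\frac{1+|z|^2}{1+(R+1)^2}$$
is less than $\min\{U,\Psi\}-1$ on $\{|z|=R\}$ and greater than $\max\{U,\Psi\}+1$ on $\{|z|=R+2\}$. Take regularized maxima with $\Lambda$ between these spheres. This gives psh functions $\tilde U$ and $\tilde\Psi$ that equal $U$ and $\Psi$ for $|z|\le R$, equal $\Lambda$ for $|z|\ge R+2$, and are smooth and strictly psh for $|z|\ge R$.

The currents $dd^c\tilde U$ and $dd^c\tilde\Psi$ extend to $\PP^n$, and $dd^c\tilde\Psi\ge\epsilon\,\omega_{FS}$ for some $\epsilon>0$. Off $0$, the measure $(dd^c\tilde U)^n$ coincides with a smooth positive volume form $\Omega$ on $\PP^n$, because it equals $\beta$ for $0<|z|\le R$.

Let $\pi:Y\to\PP^n$ be a composition of blow-ups with smooth centers over $0$ that makes the ideal of $F$ at $0$ principal. Then $\pi^*dd^c\tilde\Psi=\theta+[E]$, where $E$ is an effective real divisor over $0$ and $\theta\ge\epsilon\,\pi^*\omega_{FS}$ is a smooth closed form. The class of $\pi^*\omega_{FS}$ minus a suitable effective exceptional real divisor is K\"ahler. Hence the ample locus of the class of $\theta$ contains $Y\setminus\pi^{-1}(0)$.

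The bounded function $w=(\tilde U-\tilde\Psi)\circ\pi$ extends to a $\theta$-psh function on $Y$. Its Monge--Amp\`ere measure does not charge $\pi^{-1}(0)$, so $(\theta+dd^cw)^n=\pi^*\Omega$. Locally, the density of $\pi^*\Omega$ is $|\operatorname{Jac}\pi|^2$ times a smooth positive function. By Theorem \ref{th:compact}, $\Delta U$ is locally bounded off $0$, and the assertion follows.
\end{proof}

\subsection{Fast limits of algebraic weights}

\begin{proposition}\label{pr:fast}
To each integer $j\ge0$ and each algebraic weight $\psi$ one can assign a radius $\rho(j,\psi)\in(0,\frac1{j+3})$ with the following property. Let $\vph_j$ be algebraic weights, let $\rho_j\le\rho(j,\vph_j)$ be decreasing positive numbers, and suppose that
\begin{equation}\label{eq:fast}
|\vph_j-\vph_{j-1}|\le2^{-j}\quad\text{on }\{\rho_{j-1}\le|z|\le j\},\qquad j\ge1.
\end{equation}
Then $\vph_j$ converge off $0$ to a weight $\vph\in\cW$ such that
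\begin{equation}\label{eq:tail}
|\vph-\vph_j|\le2^{-j}\quad\text{on }\{\rho_j\le|z|\le j+1\}.
\end{equation}
Moreover, $\tau(\vph)=\lim\tau(\vph_j)$, and $U_\vph$ is real analytic off $0$.
\end{proposition}

\begin{proof}
By Proposition \ref{pr:alg}, we may apply Theorem \ref{th:savin} to $V=U_\psi$ near $K_j=\{\frac1{j+1}\le|z|\le j+1\}$. Proposition \ref{pr:U}(ii) then gives a radius $\rho=\rho(j,\psi)$ such that $U_{\vph'}$ is real analytic near $K_j$ for every $\vph'\in\cW$ with $|\vph'-\psi|\le1$ on $\{\rho\le|z|\le1\}$. Decrease $\rho$ so that $\rho<\frac1{j+3}$ and $m(\psi,\rho)\le-j$.

Summing (\ref{eq:fast}) gives (\ref{eq:tail}). Thus $\vph$ is continuous and psh off $0$, and $(dd^c\vph)^n=0$ there. By the maximum principle, $\vph_i\le1-j$ on $\{|z|\le\rho_j\}$ for $i\ge j$. Hence $\vph\to-\infty$ at $0$, and $\vph\in\cW$.

For a test function $\chi$ equal to $1$ near $0$,
$$\tau(\vph_j)=\int\vph_j\,dd^c\chi\wedge(dd^c\vph_j)^{n-1}\longrightarrow\int\vph\,dd^c\chi\wedge(dd^c\vph)^{n-1}=\tau(\vph).$$
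Finally, (\ref{eq:tail}) shows that $U_\vph$ is real analytic near every $K_j$.
\end{proof}

\section{Weights with prescribed tangents}

\subsection{Tangents under bounded perturbations}

In general, a bounded perturbation changes the tangents of a psh function. It cannot do so if, at the scales considered, the function is comparable to a multiple of the logarithm of a single holomorphic function.

\begin{lemma}\label{lem:transfer}
Let $u$ be a psh germ, $r_i\to0$, and $A_i=c_i\log|f_i|$, where $c_i>0$ and $f_i\not\equiv0$ are entire. Suppose that $(A_i)_{r_i}\to h$ in $L^1_{loc}(\Cn)$. Suppose also that there is $C>0$ such that, for each compact $K\subset\Cn\setminus\{0\}$ and each $T>0$,
$$A_i-C\le u\le\max\{A_i,\ m(A_i,r_i)-T\}+C\quad\text{on }r_iK$$
for all large $i$. Then $u_{r_i}\to h$.
\end{lemma}

\begin{proof}
Put $\alpha_i=(A_i)_{r_i}$ and $v_i(z)=u(r_iz)-m(A_i,r_i)$. By the hypothesis and the maximum principle, the sequence $v_i$ is relatively compact in $L^1_{loc}(\Cn)$. Consider any subsequence along which $v_i\to v$ and $\alpha_i\to h$, both in $L^1_{loc}$ and almost everywhere. Then $|v-h|\le C$ almost everywhere. It suffices to show that $v-h$ is constant, since $u_{r_i}=v_i-m(v_i,1)$ and $m(h,1)=0$.

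Fix an open set $G\Subset\Cn\setminus\{0\}$, a number $B\ge0$ with $\alpha_i\le B$ on $G$, and numbers $s>0$ and $T>(2C+1)/s$. On $G\cap\{\alpha_i>-T\}$, the function $\alpha_i$ is pluriharmonic, so
$$w_i=\max\{v_i-\alpha_i+s(\alpha_i-B),\ -C-1\}$$
is psh. For large $i$, the first entry is at most $C+s(\alpha_i-B)$. Hence $w_i=-C-1$ where $\alpha_i<-(2C+1)/s$. Extended by this constant, $w_i$ is psh on all of $G$, with values in $[-C-1,C]$.

Almost everywhere on $G$,
$$w_i\longrightarrow\max\{v-h+s(h-B),\ -C-1\},$$
and the right hand side tends boundedly to $v-h$ as $s\to0$. Therefore $dd^c(v-h)\ge0$ off $0$. A bounded psh function on $\Cn\setminus\{0\}$ extends across $0$, and is constant by Liouville's theorem.
\end{proof}

\subsection{Changing the tangent without changing the mass}

Put $L=\tau^{1/n}$ and $b=L\max_{2\le i\le n}\log|z_i|$. We call a function $a=\frac Ld\log|f|$ {\it admissible} if $d\ge1$ and $f$ is a polynomial with $f(z_1,0,\ldots,0)=z_1^d$. In this case the map $(f,z_2^d,\ldots,z_n^d)$ vanishes only at $0$, with multiplicity $d^n$. Hence $\max\{a,b\}$ is an algebraic weight of residual mass $\tau$.

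Let $a=\frac Ld\log|f|$ be admissible. Let $h=\alpha\log|P|\in\cH_\sigma$, where $P$ is a homogeneous polynomial, $\alpha/L$ is rational, and $0<\sigma<\nu(a)$. Given $C\in{\mathbb R}$, put $q=h-C$. For positive integers $k$, write $N=kd/L$, and consider only those $k$ for which $\alpha N$ is an integer. The functions
\begin{equation}\label{eq:step}
a^{(k)}=\frac1N\log\big|f^k+e^{-CN}z_2P^{\alpha N}\big|
\end{equation}
are again admissible, thanks to the factor $z_2$.

\begin{lemma}\label{lem:step}
As $k\to\infty$,
\begin{enumerate}
\item[(i)] $\nu(a^{(k)})=\sigma+1/N$ for all large $k$;
\item[(ii)] $\max\{a^{(k)},b\}\to\max\{a,b\}$ uniformly on compact subsets of $\{q<\max\{a,b\}\}$;
\item[(iii)] $\dist\big((a^{(k)})_r,(\max\{a,q\})_r\big)\to0$ uniformly in $r\in(0,1]$.
\end{enumerate}
Moreover, $(\max\{a,q\})_r\to h$ as $r\to0$, and for every $r>0$,
\begin{equation}\label{eq:max}
\dist\big((\max\{a,q\})_r,h\big)\le\dist(a_r,h).
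\end{equation}
\end{lemma}

\begin{proof}
{\sl (i)} The two terms in (\ref{eq:step}) vanish at $0$ to orders $N\nu(a)$ and $N\sigma+1$.

{\sl (ii)} Put $\vph=\max\{a,b\}$ and $\vph'=\max\{a^{(k)},b\}$. Since $e^q$ and $e^\vph$ are continuous, on a compact subset of $\{q<\vph\}$ we have $q\le\vph-c$ with $c>0$. There
$$|e^{N\vph'}-e^{N\vph}|\le|z_2|\,e^{Nq}\le|z_2|\,e^{-cN}e^{N\vph},$$
which gives the uniform convergence.

Next we prove the last two assertions. We have $a(rz)\le\nu(a)\log|rz|+O(1)$ for $|rz|\le1$, and $\nu(a)>\sigma$. Hence $(\max\{a,q\})_r\to h$. For any $r$,
$$(\max\{a,q\})_r=\max\{a_r-s,\ h-t\}$$
with $s,t\ge0$ and $\min\{s,t\}=0$. Since $\max\{h-s,h-t\}=h$, this function differs from $h$ pointwise by at most $|a_r-h|$. This proves (\ref{eq:max}).

{\sl (iii)} It suffices to consider sequences $k\to\infty$ and $r\to r_*\in[0,1]$. The functions $a$ and $q$ have different Lelong numbers and are real analytic off a hypersurface, so $\{a=q\}$ has measure zero. Where $a\ne q$ and $z_2\ne0$, we have $a^{(k)}\to\max\{a,q\}$. The convergence therefore holds in $L^1_{loc}$, which settles the case $r_*>0$.

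If $r_*=0$, write
$$a^{(k)}(rz)-(\sigma+1/N)\log r+C=\frac1N\log\big|z_2P(z)^{\alpha N}+R(z)\big|.$$
Here
$$\frac1N\log|R(z)|=a(rz)-(\sigma+1/N)\log r+C\longrightarrow-\infty$$
locally uniformly. So the functions in the preceding display are locally bounded above and tend to $h$ off $\{z_2P=0\}$. Thus both functions in (iii) tend to $h$.
\end{proof}

\subsection{Proof of Theorems A and B}

As in Kiselman's construction \cite{K}, we move through $M$ in small steps, using homogeneous functions of decreasing degrees.

Since $M$ is compact and connected, any two of its points can be joined by an $\epsilon$-chain in $M$, for each $\epsilon>0$. Hence there is a sequence in $M$ whose consecutive distances tend to $0$ and whose cluster set is $M$. Choose numbers $\sigma_j\in L{\mathbb Q}$ with $L=\sigma_0>\sigma_1>\cdots$ and $\sigma_j\to\nu$; this is where $\tau>\nu^n$ is used. By the density statement of Section 2.2, there are functions $h_j=\alpha_j\log|P_j|\in\cH_{\sigma_j}$, with $P_j$ homogeneous and $\alpha_j=\sigma_j/\deg P_j$, such that
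\begin{equation}\label{eq:chain}
\dist(h_{j-1},h_j)\to0\quad\text{and the cluster set of $(h_j)$ is $M$.}
\end{equation}
We may take $h_0=L\log|z_1|$.

We now construct admissible functions $a_j$ and strictly decreasing radii $r_j\to0$ and $\rho_j\le r_j/(j+1)$. The weights $\vph_j=\max\{a_j,b\}$ will satisfy the hypotheses of Proposition \ref{pr:fast}. We will also have $\nu(a_j)\ge\sigma_j$ and
\begin{align}
\dist((a_j)_r,h_j)&\le2^{1-j}&&\text{for }r\le r_j,\label{eq:late}\\
\dist((a_j)_r,h_j)&\le2^{3-j}+\dist(h_{j-1},h_j)&&\text{for }r\le r_{j-1},\ j\ge1.\label{eq:early}
\end{align}

Start with $a_0=h_0$, $r_0=1$ and $\rho_0\le\rho(0,\vph_0)$. Given the data of index $j-1$, make the following choices in turn.

First take $C_j$ so large that $q_j=h_j-C_j<\vph_{j-1}$ on $\{\rho_{j-1}\le|z|\le j\}$. Apply Lemma \ref{lem:step} to $a_{j-1}$ and $q_j$, and put $a_j=a_{j-1}^{(k)}$. For large $k$, we have $\sigma_j<\nu(a_j)<L$, condition (\ref{eq:fast}) holds, and the distance in Lemma \ref{lem:step}(iii) is at most $2^{-j}$ for all $r\le1$. Then (\ref{eq:early}) follows from (\ref{eq:max}) and from (\ref{eq:late}) for $j-1$.

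Next, since $(\max\{a_{j-1},q_j\})_r\to h_j$, we can choose $r_j<r_{j-1}/2$ satisfying (\ref{eq:late}).

Finally, choose $\rho_j<\min\{\rho_{j-1},\,r_j/(j+1),\,\rho(j,\vph_j)\}$. For $j=1$ we require in addition that
\begin{equation}\label{eq:slope}
m(\vph_1,1)-m(\vph_1,\rho_1)+1<L\,|\log\rho_1|,
\end{equation}
which is possible because $\nu(\vph_1)<L$.

Proposition \ref{pr:fast} gives a weight $\vph\in\cW$ with $(dd^c\vph)^n=\tau\delta_0$, such that $U_\vph$ is real analytic off $0$. By (\ref{eq:tail}), (\ref{eq:slope}) and the convexity of $m(\vph,r)$ in $\log r$, we have $\nu(\vph)<L$. Therefore
\begin{equation}\label{eq:gap}
m(\vph,r)-L\log r\to+\infty\quad\text{as }r\to0.
\end{equation}

Let $u=\vph+O(1)$ be a psh germ. For $0<r\le1$, define $j=j(r)$ by $r_j<r\le r_{j-1}$. If $K\subset\Cn\setminus\{0\}$ is compact, then $rK\subset\{\rho_j\le|z|\le1\}$ for small $r$. By (\ref{eq:tail}),
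$$|u-\max\{a_j,b\}|\le C\quad\text{on }rK$$
for small $r$, with $C$ independent of $K$ and $r$.

Since $m(b,r)=L\log r$, relations (\ref{eq:tail}) and (\ref{eq:gap}) give $m(a_j,r)\ge m(\vph,r)-1$ for small $r$. Using (\ref{eq:gap}) again, we see that $b(rz)-m(a_j,r)\to-\infty$ locally uniformly. Thus Lemma \ref{lem:transfer} applies to the functions $a_{j(r)}$ along every sequence $r\to0$ for which $(a_{j(r)})_r$ converges. By (\ref{eq:early}) and the relative compactness of $(h_j)$,
$$\int_{|z|<l}|u_r-h_{j(r)}|\to0\quad\text{as }r\to0,\quad\text{for every }l.$$
The index $j(r)$ takes every positive integer value. Hence $\cL(u)=M$ by (\ref{eq:chain}), and Theorem B is proved.

Now take $u=U_\vph$. It satisfies (i) and (iii) of Theorem A. Its residual mass is $\tau(\vph)=\tau$, and its Lelong number is $\nu$ because its tangents lie in $\cH_\nu$. This proves Theorem A. \hfill$\square$

\medskip
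{\it Remark.} Estimate (\ref{eq:stab}) shows that $U_{\vph_0}$ is Calabi's potential $V_L$. By Proposition \ref{pr:U}(ii), a small choice of $\rho_0$ makes the function in Theorem A as close to $V_L$ as we wish, uniformly outside any given neighborhood of $0$.

\section{Uniqueness and asymptotically analytic singularities}

\subsection{The case of minimal mass}

The following criterion is of a known type, cf.\ \cite{BDM}, \cite{K}. It covers, in particular, all analytic singularities.

\begin{lemma}\label{lem:unique}
If $m(u,r)-\nu(u)\log r$ is bounded below as $r\to0$, then $u$ has a unique tangent.
\end{lemma}

\begin{proof}
Put $\nu=\nu(u)$. The functions $g_r(z)=u(rz)-\nu\log r$ differ from $u_r$ by bounded constants. So they are relatively compact as $r\to0$, and their limits are invariant under $z\mapsto e^{i\vartheta}z$. Every such limit is therefore also a limit of the averages of $g_r$ over these rotations. The averages are monotone in $r$, because $t\mapsto u(tz)-\nu\log|t|$ extends subharmonically across $t=0$. Hence there is only one limit.
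\end{proof}

\begin{proposition}\label{pr:min}
Let $u$ be a psh germ, locally bounded off $0$, with $(dd^cu)^n\le C\beta$ off $0$. If $\tau(u)=\nu(u)^n$, then $u=\nu(u)\log|z|+O(1)$.
\end{proposition}

{\it Remark.} Together with Lemma \ref{lem:unique}, this proves Theorem C(i).

\begin{proof}
Put $\nu=\nu(u)$ and work in a small ball $B$ centered at $0$. Let $v=\nu\log|z|+A|z|^2-A'$, where $A^n=C+1$ and $A'$ is so large that $v<u$ near $\partial B$. The function $w=\max\{u,v\}$ equals $u$ near $\partial B$, so $u$ and $w$ have the same total Monge--Amp\`ere mass in $B$. Also $w=\nu\log|z|+O(1)$, so $\tau(w)=\nu^n=\tau(u)$. Thus their masses in $B\setminus\{0\}$ agree. On that set,
$$(dd^cw)^n\ge{\bf 1}_{\{u\ge v\}}(dd^cu)^n+{\bf 1}_{\{u<v\}}(dd^cv)^n\ge(dd^cu)^n+{\bf 1}_{\{u<v\}}\beta.$$
Hence $u\ge v$ almost everywhere, and so everywhere in $B$. The opposite bound $u\le\nu\log|z|+O(1)$ always holds.
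\end{proof}

\subsection{An asymptotically analytic example}

\begin{theorem}\label{th:aa}
For every $\epsilon>0$ there is an asymptotically analytic weight $\vph\in\cW$ such that $U_\vph$ is real analytic off $0$, every psh germ $u=\vph+O(1)$ has more than one tangent, and
$$(1+\epsilon)\log|z|+O(1)\le\vph\le(1-\epsilon)\log|z|+O(1)\quad\text{near }0.$$
\end{theorem}

{\it Remark.} The functions $U_\vph$ and $\vph$ are the two examples in Theorem C(ii).

\begin{proof}
Consider pairs $a=c\log|f|$, $b=c\log|g|$, where $c>0$ is rational and $f,g\in\C[z_1,z_2]$ have the origin as their only common zero. Each pair defines the algebraic weight
$$\psi=\max\{a,b,\log|z_3|,\ldots,\log|z_n|\}.$$

{\it One step.} Suppose that $\gamma=\nu(a)-\nu(b)\ge0$. Given an integer $k\ge2$, a rational number $\theta=p/q\in(0,1)$ and $0<\lambda\le1$, replace $a$ by
$$a'=(1-\theta)a+\frac{\theta c}k\log|f^k+\lambda g^{k-1}|.$$
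Then $(a',b)$ is again such a pair, with polynomials $f^{k(q-p)}(f^k+\lambda g^{k-1})^p$ and $g^{kq}$, and with constant $c/(kq)$. Its weight $\psi'$ tends to $\psi$, locally uniformly off $0$, as $\lambda\to0$. Since $g^{k-1}$ has lower order at $0$ than $f^k$,
\begin{equation}\label{eq:newgap}
\nu(b)-\nu(a')=\theta\,\nu(b)/k-(1-\theta)\gamma.
\end{equation}

On $\{\psi\le0\}$ we have, independently of $\lambda$,
\begin{equation}\label{eq:pinch}
(1-1/k)^{-1}\psi-c\le\psi'\le(1-1/k)\psi+c.
\end{equation}
Indeed, the upper bound follows from $|f^k+\lambda g^{k-1}|\le2\max\{|f|,|g|\}^{k-1}$. For the lower bound, either $|g|^{k-1}\le|f|^k/2$, and then $a'\ge a-c$, or else $b\ge(1-1/k)^{-1}a-c$.

{\it Iteration.} Put $k_j=2^jk_0$ and $\kappa_j=\prod_{i>j}(1-1/k_i)$. Take the integer $k_0$ so large that $\kappa_0\ge3/4$ and $\kappa_0^{-1}\le1+\epsilon$. Start with $a=\log|z_1|$ and $b=\log|z_2|$, let $\vph_0$ be their weight, and put $\rho_0=\rho(0,\vph_0)$.

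At step $j\ge1$ we use $k=k_j$ and some $\theta<1/k_j$. We modify $a$ when $j$ is odd. When $j$ is even, we modify $b$, exchanging the roles of the two functions. Denote the new function by $A_j$ and the new weight by $\vph_j$.

Each step keeps the fraction $1-\theta$ of the function being modified. So throughout the construction,
\begin{equation}\label{eq:axes}
dd^ca\ge\tfrac34[z_1=0],\qquad dd^cb\ge\tfrac34[z_2=0].
\end{equation}
In particular, both Lelong numbers are at least $3/4$.

Suppose that the gap before step $j$ satisfies $0\le\gamma\le k_j^{-2}/4$, as it does for $j=1$. The right hand side of (\ref{eq:newgap}) is affine in $\theta$, nonpositive at $\theta=0$ and positive at $\theta=1/k_j$. Choose a rational $\theta\in(0,1/k_j)$ for which it lies in $(0,k_{j+1}^{-2}/4]$. This continues the induction. It also shows that $\nu(A_j)<1$, and that $\nu(A_j)$ is strictly smaller than the Lelong number of every other entry of $\vph_j$. Next choose $\lambda$ so small that (\ref{eq:fast}) holds.

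Let $t_j$ be the unique tangent of $A_j$. Choose $r_j<1/j$ so small that $\dist((A_j)_{r_j},t_j)\le1/j$ and that all other entries of $\vph_j$ are at most $m(A_j,r_j)-j$ on $\{|z|\le jr_j\}$. Finally, choose $\rho_j<\min\{\rho_{j-1},\,r_j/j,\,\rho(j,\vph_j)\}$.

{\it The limit.} Proposition \ref{pr:fast} gives $\vph\in\cW$ with $U_\vph$ real analytic off $0$. By (\ref{eq:fast}) and the maximum principle, all $\vph_j$ are negative on $\{|z|\le1/3\}$. The constants $c$ decrease at least geometrically, so iteration of (\ref{eq:pinch}) gives
$$\kappa_j^{-1}\vph_j+O(1)\le\vph\le\kappa_j\vph_j+O(1)$$
on that ball, for every $j$. Since $\kappa_j\to1$, the weight $\vph$ is asymptotically analytic. The case $j=0$ gives the bounds by $\log|z|$.

Let $u=\vph+O(1)$ be a psh germ. Let $h$ and $h'$ be cluster points of $t_j$ along odd and even $j$, respectively. By (\ref{eq:tail}), the choice of $r_j$, and Lemma \ref{lem:transfer}, both are tangents of $u$. By (\ref{eq:axes}),
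$$dd^ch\ge\tfrac34[z_1=0],\qquad dd^ch'\ge\tfrac34[z_2=0].$$
If $h=h'$, the Lelong number of $h$ would be at least $3/2$. But $h$ is logarithmically homogeneous of degree at most $1$. Hence $h\ne h'$.
\end{proof}

{\it Remark.} We do not know whether the tangent of $\vph\in\cW$ must be unique when $e^\vph$ is H\"older continuous, or when $\vph$ is smooth off $0$.

\end{document}
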